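\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}

\title{A Young diagram formula for projection-ramification degrees
of rational normal scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
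We count the linear projections of a smooth rational normal scroll
which have a given general ramification divisor. The answer, valid in
every dimension and for every splitting type, is a sum over Young
diagrams. We also give a linear inequality which is necessary for the
ramification divisor to vary maximally. It is sufficient for all
fourfold scrolls, for all but finitely many scrolls of each even
dimension, and in infinitely many degrees in each odd dimension.
\end{abstract}

\section{Introduction}

Up to M\"obius transformations of the target, the number of rational
functions of degree $d$ with $2d-2$ given general critical points is
the Catalan number $\frac1d\binom{2d-2}{d-1}$, see \cite{Go}. The same
question makes sense for a smooth projective variety $X$ of any
dimension $r$: how many linear projections $X\to\PP^r$ share a
ramification divisor? Whether this number is finite, the problem of
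{\it maximal variation}, was first studied by H.~Flenner and
M.~Manaresi \cite{FM}. A.~Deopurkar, E.~Duryev, and A.~Patel
\cite{DDP} showed that the space of projections has the same dimension
as the linear system containing their ramification divisors exactly
when $X$ is of minimal degree. They settled the resulting enumerative
problem for quadrics and for the Veronese surface. The other smooth
varieties of minimal degree are the rational normal scrolls. We write
$\phi(a_1,\dots,a_r)$ for the number of projections of the scroll of
type $(a_1,\dots,a_r)$ with a given general ramification divisor.

In \cite{DDP} this number is found for the types $(d)$,
$(1,\dots,1)$, $(1,k)$, $(1,1,k)$, and $(2,2)$, and a few more values
for surfaces are obtained by computer experiments. It is also proved
there that $\phi>0$ for $r\le3$ and for balanced scrolls of large
degree, and that $\phi$ can vanish in every dimension $r\ge4$. Two
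problems are left open: to determine $\phi$ for all scrolls (restated
as \cite[Problem 5.2]{CP}), and to classify the scrolls with $\phi=0$.

We solve the first problem (Theorem \ref{t1} in Section
\ref{formula}), and so obtain an exact numerical test for the second.
Independently of this test, we reduce the second problem to one linear
inequality in a wide range of cases (Theorem \ref{t2} in Section
\ref{variation}). For an infinite family of fourfolds we express
$\phi$ through Fibonacci numbers (Theorem \ref{t3}).

The map which sends a projection to its ramification divisor has a
large base locus, and we do not try to resolve it. We identify this
map with the polar map of a determinant, whose degree is an Euler
characteristic by a theorem of A.~Dimca and S.~Papadima \cite{DP}.
That Euler characteristic is then transferred to A.~Iarrobino's
varieties of graded ideals in two variables \cite{Ia}. These varieties
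are smooth however unbalanced the scroll is.

Section 2 fixes the notation and lists the known results that we use.
The theorems are stated in Section 3. The degree formula is proved in
Section 4, and the results on maximal variation in Section 5. In
Section 6 we give another reading of the formula and say which cases
still lack a criterion in closed form.

\section{Preliminaries}

\subsection{Ramification divisors of scrolls}\label{scrolls}

We work over $\C$. Put $R=\C[x,y]$, and identify its graded piece
$R_k$ with the polynomials of degree at most $k$ in $t=x/y$. For a
sequence $a=(a_1,\dots,a_r)$ of positive integers, put
$$d=\sum_i a_i,\qquad E=\bigoplus_i\OO_{\PP^1}(a_i),\qquad
e_i=d+a_i-2,$$
$$V=H^0(E(d-2))=\bigoplus_iR_{e_i},\qquad N=\dim V=(r+1)(d-1)+1 .$$
The scroll of type $a$ is $X=\PP E$ embedded by $H^0(E)$. It has
dimension $r$ and degree $d$. A bundle on $\PP^1$ is {\it balanced} if
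the degrees of its summands differ by at most one. In a sequence,
$m^p$ stands for $m$ repeated $p$ times.

A linear projection $X\to\PP^r$ is a subspace $W\subset H^0(E)$ of
dimension $r+1$ which generates $E$. Write a basis of $W$ as the rows
of a matrix $M(t)$ with columns $M_1,\dots,M_r$. The projection lifts
to the map $(t,w)\mapsto M(t)w$, $w\in\C^r$, whose Jacobian is
$\sum s_i(t)w_i$, where
\begin{equation}\label{ram}
s_i=\det(M_i'\mid M)\in R_{e_i}.
\end{equation}
Thus the {\it projection-ramification map} is the rational map
$$\rho_a:\Gr(r+1,H^0(E))\dashrightarrow\PP V,\qquad
W\mapsto[s_1,\dots,s_r].$$
Both spaces have dimension $N-1$. We denote by $\phi(a)$ the degree of
$\rho_a$, which is zero if $\rho_a$ is not dominant. It does not
depend on the order of the $a_i$. From \cite[Theorem D]{DDP} we need
the fact that $\phi(2^r)>0$, and only for part (iv) of
Theorem~\ref{t2}.

\subsection{Euler characteristic and polar maps}\label{euler}

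We use the additivity of the Euler characteristic $\chi$ on complex
constructible sets, and the Fubini theorem for integration against
$\chi$, see \cite{Vi}. In particular, a set with a free $\C^*$-action
has $\chi=0$.

Let $\Theta$ be a nonconstant homogeneous polynomial on $V^*$, and put
$U=\{\Theta\ne0\}$. The map $\nabla=d\log\Theta:U\to V$ is homogeneous
of degree $-1$, and its projectivization is the {\it polar map} of
$\Theta$. By \cite[Theorem 1]{DP}, the degree of the polar map equals
\begin{equation}\label{dp}
(-1)^{N-1}\chi\{\xi\in U:\ \xi(s)=1\}\qquad
\text{for a general }s\in V .
\end{equation}

Suppose that a vector bundle $\mathcal B$ on a smooth projective
variety $Y$ is generated by a space of sections. The zero locus $Z$ of
a general member of this space is smooth of the expected codimension,
or empty, and the Gauss--Bonnet theorem gives
\begin{equation}\label{gb}
\chi(Z)=\int_Y c(TY)\,c_{\rm top}(\mathcal B)/c(\mathcal B).
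\end{equation}

\subsection{Young diagrams}\label{young}

A {\it Young diagram} is a finite set $\lambda$ of monomials in $x,y$
closed under taking divisors. The monomials outside $\lambda$ span an
ideal $I_\lambda$. Denote by $\Gamma(\lambda)$ the set of minimal
monomial generators of $I_\lambda$. Denote by $C(\lambda)$ the set of
{\it corners}, that is, of those $\mu\in\lambda$ for which
$x\mu,y\mu\notin\lambda$.

For a monomial $\mu$, let $|\mu|$ be its degree and $u(\mu)$ its degree
in $x$. For $\mu\in\lambda$, let $\arm\mu$ and $\leg\mu$ be the largest
$i$ and $j$ such that $x^i\mu\in\lambda$ and $y^j\mu\in\lambda$. The
bigraded character of $\Hom_R(I_\lambda,R/I_\lambda)$ is
\begin{equation}\label{es}
\sum_{\mu\in\lambda}\left(x^{\arm\mu}y^{-\leg\mu-1}
+x^{-\arm\mu-1}y^{\leg\mu}\right),
\end{equation}
see \cite{ES} and \cite[Chapter 5]{Na}.

\section{Projection-ramification degrees}

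\subsection{Formula for an arbitrary scroll}\label{formula}

For $k\ge0$ put
$$h_k=\begin{cases}k+1,& k\le d-1,\\
\sum_i\max(0,\,e_i-k+1),& k\ge d-1.\end{cases}$$
The two expressions agree at $k=d-1$. Let $\mathcal Y(a)$ be the finite
set of Young diagrams which contain exactly $h_k$ monomials of degree
$k$ for every $k$.

Let $z$ be a variable, and write $[w]=1+z/w$ for a nonzero integer
$w$. Fix arbitrary integers $\gamma_1,\dots,\gamma_r$. For
$\lambda\in\mathcal Y(a)$ and $S\subset C(\lambda)$, define
\begin{align*}
P(\lambda)&=
\prod_{\substack{\mu\in\lambda\\ \arm\mu=\leg\mu+1}}[\arm\mu]
\prod_{\substack{\mu\in\lambda\\ \leg\mu=\arm\mu+1}}[-\leg\mu],\\[4pt]
Q(\lambda,S)&=\prod_{\mu\in S}\Bigg(
\prod_{\substack{\nu\in C(\lambda)\setminus S\\ |\nu|=|\mu|}}
[u(\nu)-u(\mu)]
\prod_{\substack{\nu\in\Gamma(\lambda)\\ |\nu|=|\mu|+2}}
[u(\nu)-u(\mu)-1]^{-1}\Bigg),\\[4pt]
L(\lambda,S)&=\prod_{i=1}^r\
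\prod_{\substack{\mu\in\lambda\setminus S\\ |\mu|=e_i}}
\frac{u(\mu)-\gamma_i}{z+u(\mu)-\gamma_i}.
\end{align*}
No bracket has argument zero, because $xy\mu\notin\Gamma(\lambda)$ for
a corner $\mu$.

\begin{theorem}\label{t1}
For every $r\ge1$ and all positive integers $a_1,\dots,a_r$,
\begin{equation}\label{main}
\phi(a)=(-1)^{N}\lim_{z\to\infty}\
\sum_{\lambda\in\mathcal Y(a)}\ \sum_{S\subset C(\lambda)}
(-1)^{\#S}P(\lambda)\,Q(\lambda,S)\,L(\lambda,S).
\end{equation}
In particular, the limit exists and does not depend on
$\gamma_1,\dots,\gamma_r$.
\end{theorem}

\begin{example}\rm
Take $a=(1,3)$, so that $N=10$, $e=(3,5)$, and $h=(1,2,3,4,2,1)$.
Choose $\gamma=(0,4)$. Then only the terms with $y^3\in S$ survive.
They come from four diagrams, which we list by their monomials of
degrees $4$ and $5$, together with the inner sums in (\ref{main}):
$$\begin{array}{ll}
x^2y^2,\ x^3y,\ x^3y^2:\quad& z^2/2-z,\\[2pt]
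x^3y,\ x^4,\ x^4y:& z(1-z^2)/(z+3),\\[2pt]
x^3y,\ x^4,\ x^5:& 3z^3(z+1)/\big(2(z+2)(z+3)\big),\\[2pt]
x^2y^2,\ x^4,\ x^5:& z^2(1-z)/(z+3).
\end{array}$$
The total tends to $1$, in agreement with \cite[Theorem E]{DDP}.
\end{example}

\subsection{Maximal variation}\label{variation}

\begin{theorem}\label{t2}
Let $r\ge3$ and $a_1\le\dots\le a_r$. If $\phi(a)>0$, then
\begin{equation}\label{ineq}
(r-1)(a_r+1)\le 2d-2 .
\end{equation}
Conversely, {\rm(\ref{ineq})} implies $\phi(a)>0$ in each of the
following cases:
\begin{enumerate}
\item[(i)] $r-1$ divides $2d-2$;
\item[(ii)] $r$ is even and $d>(r-1)(r-2)^2$;
\item[(iii)] $r=4$;
\item[(iv)] $a_1\ge2r$ and $(r-1)(a_r+3r)\le2d-2$.
\end{enumerate}
\end{theorem}

Part (iii) is a complete classification in the first dimension in
which maximal variation can fail.

\begin{corollary}
A fourfold scroll of type $a_1\le a_2\le a_3\le a_4$ has maximal
variation if and only if $a_4\le2(a_1+a_2+a_3)-5$. \proofend
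\end{corollary}

The proof of (iii) uses the following formula. Here
$\operatorname{coef}_k$ denotes the coefficient of $q^k$ in a power
series.

\begin{theorem}\label{t3}
For $1\le b\le c$,
$$\phi(1,1,b,c)=\operatorname{coef}_{2b-c-1}\
\frac{(1-2q)^{\,b-c+1}}{1-3q+q^2}.$$
\end{theorem}

The series $(1-2q)/(1-3q+q^2)$ has as its coefficients the alternate
Fibonacci numbers $1,1,2,5,13,\dots$ These are the values of
$\phi(1,1,b,b)$, and $\phi(1,1,b,c)>0$ exactly when $c\le2b-1$.

\section{Proof of the degree formula}

\subsection{Reduction to a polar map}

For $\xi=(\xi_1,\dots,\xi_r)\in V^*$ consider the bilinear form
$$B_\xi:\ H^0(E(-1))\times R_{d-1}\to\C,\qquad
B_\xi(p,q)=\xi(pq)=\sum_i\xi_i(p_iq).$$
Both factors have dimension $d$. From now on $\Theta(\xi)=\det B_\xi$,
and $U$, $\nabla$ are as in Section~\ref{euler}. The matrix of $B_\xi$
is a stack of $r$ Hankel blocks. For earlier work on polar maps of
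Hankel and catalecticant determinants, see \cite{MS,CMRS}. The
computation below is a version of the classical fact that the inverse
of a Hankel matrix is a Bezoutian \cite{HR}.

\begin{proposition}\label{polar}
The polynomial $\Theta$ is nonzero, and its polar map has degree
$\phi(a)$.
\end{proposition}

{\bf Proof.} By Serre duality $V^*=\Ext^1(E,\OO(-d))$, so that $\xi$
defines an extension
$$0\to\OO(-d)\to\mathcal W\to E\to0 .$$
After twisting by $\OO(-1)$, its connecting homomorphism is $B_\xi$.
Hence $\xi\in U$ if and only if $\mathcal W(-1)$ has no cohomology,
that is, if and only if $\mathcal W$ is trivial. In this case
$H^0(\mathcal W)$ maps isomorphically onto
$$W_\xi=\{m\in H^0(E):\ \xi(mR_{d-2})=0\},$$
and $W_\xi$ generates $E$. Conversely, a subspace $W$ of dimension
$r+1$ which generates $E$ gives such an extension, with $\xi$
determined up to a scalar. So $[\xi]\mapsto W_\xi$ is a bijective
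morphism from $U/\C^*$ onto a dense open subset of the Grassmannian,
and it is birational. It remains to show that
$\rho_a(W_\xi)=[\nabla(\xi)]$.

Let $p^{(k)}$ and $q^{(k)}$ be bases dual with respect to $B_\xi$, and
put
$$K(t,t_1)=\sum_kp^{(k)}(t)\,q^{(k)}(t_1).$$
The derivative of $\log\Theta$ in the direction $\dot\xi$ is
$\sum_kB_{\dot\xi}(p^{(k)},q^{(k)})$. Therefore $\nabla(\xi)=K(t,t)$.

Take $q\in R_{d-2}$ and apply the functional $m\mapsto\xi(mq)$, in the
variable $t$, to $(t-t_1)K(t,t_1)$. The result is
$$\sum_kB_\xi(p^{(k)},tq)\,q^{(k)}(t_1)
-t_1\sum_kB_\xi(p^{(k)},q)\,q^{(k)}(t_1)=t_1q(t_1)-t_1q(t_1)=0 .$$
Consequently
$$(t-t_1)K(t,t_1)=g(t_1)M(t),$$
where $M$ is a matrix of $W_\xi$ and $g$ is a nonzero row with entries
in $R_d$. Setting $t_1=t$ gives $gM=0$. The kernel of
$W_\xi\otimes\OO\to E$ is $\OO(-d)$, so $g$ is a constant multiple of
the row of signed maximal minors of $M$. Differentiating in $t$ and
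setting $t_1=t$ gives $K(t,t)=gM'$. This is a nonzero multiple of the
vector (\ref{ram}). \proofend

\subsection{Varieties of graded ideals}

Let $G$ be the projective scheme of graded ideals $I\subset R$ with
$\dim(R/I)_k=h_k$ for all $k$. Its tangent space at $I$ is the degree
zero part of $\Hom_R(I,R/I)$. The spaces $A_k=(R/I)_k$ form vector
bundles on $G$. So do the kernels
$$\mathcal K_k=\ker(R_1\otimes A_{k+1}\to A_{k+2}),$$
since the multiplication map is onto. The Koszul map
$$\partial_k:A_k\to\mathcal K_k,\qquad
f\mapsto x\otimes yf-y\otimes xf,$$
has as its kernel the degree $k$ part of the socle of $R/I$. Its
cokernel is $\operatorname{Tor}_1^R(R/I,\C)_{k+2}=(I/R_1I)_{k+2}$.

For a sequence $\kappa=(\kappa_k)$ with $0\le\kappa_k\le h_k$, let
$G_\kappa$ parameterize the pairs $(I,S)$ where $I\in G$ and $S$ is a
graded subspace of the socle of $R/I$ with $\dim S_k=\kappa_k$. Inside
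the fiber product of the Grassmann bundles $\Gr(\kappa_k,A_k)$ over
$G$, this is the zero scheme of the section $(\partial_k|_{S_k})_k$ of
$\bigoplus_k\Hom(S_k,\mathcal K_k)$.

The smoothness of $G$ is due to Iarrobino \cite{Ia}. For ungraded
analogues of $G_\kappa$, see \cite{BCJ}. We give a direct proof of
what we need.

\begin{lemma}\label{smooth}
The scheme $G$ is smooth, and the section $(\partial_k|_{S_k})_k$ is
transversal to the zero section.
\end{lemma}

{\bf Proof.} Let $\widetilde G\to G$ be the bundle of frames of all
$A_k$, $k\ge1$. It parameterizes the graded $R$-module structures on
$\bigoplus_k\C^{h_k}$ which are generated in degree zero. We construct
such a structure from the top degree downwards.

Suppose that the multiplications $R_1\otimes A_j\to A_{j+1}$ are chosen
and surjective for all $j>k$. Then $\mathcal K_k$ is a vector bundle
on the space of these choices. Maps $x,y:A_k\to A_{k+1}$ satisfy
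$xy=yx$ on $A_k$ if and only if the associated map $\partial_k$ takes
values in $\mathcal K_k$. The surjectivity of
$R_1\otimes A_k\to A_{k+1}$ is an open condition. So the next space of
choices is open in the total space of $\Hom(\C^{h_k},\mathcal K_k)$.
By descending induction $\widetilde G$ is smooth, and hence so is $G$.

Pull the section back to
$\widetilde G\times\prod_k\Gr(\kappa_k,\C^{h_k})$. Its $k$-th component
does not depend on $\partial_j$ for $j<k$, and it is a surjective
linear function of the fiber coordinate $\partial_k$. Thus the
differential at a zero is block triangular with surjective diagonal
blocks. \proofend

For $(I,S)\in G_\kappa$ let $J\subset R$ be the preimage of $S$. It is
an ideal. For $s\in V$ put
$$Z_\kappa(s)=\{(I,S)\in G_\kappa:\ s_1,\dots,s_r\in J\},$$
and write $|\kappa|=\sum\kappa_k$. The alternating sum over
Grassmannians in the next proof is a familiar device for degeneracy
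loci, cf.\ \cite{PP}.

\begin{proposition}\label{sieve}
For a general $s\in V$,
$$\phi(a)=(-1)^N\sum_\kappa(-1)^{|\kappa|}\chi(Z_\kappa(s)).$$
\end{proposition}

{\bf Proof.} For $\xi\in V^*$ define a graded ideal $I(\xi)$ by
$$I(\xi)_k=\{f\in R_k:\ \xi_i(fR_{e_i-k})=0\ \text{ for all }i\}.$$
A graded ideal $J$ lies in $I(\xi)$ if and only if $\xi_i(J_{e_i})=0$
for all $i$.

We claim that $I(\xi)\in G$ if and only if $\xi\in U$. Indeed,
$\xi\in U$ means that $I(\xi)_{d-1}=0$, and then $I(\xi)_k=0$ for all
$k\le d-1$. For $k\ge d-1$, suppose that $p$ is in the left kernel of
the pairing $\bigoplus_iR_{e_i-k}\times R_k\to\C$ given by $\xi$. Then
$x^{k-d+1}p$ is in the left kernel of $B_\xi$, so $p=0$. Hence this
pairing has rank $h_k$, which proves the claim.

Now fix any $\xi\in V^*$ and $I\in G$ with $I\subset I(\xi)$. The
pairs $(I,S)$ with $J\subset I(\xi)$ correspond to the graded
subspaces of the socle of $I(\xi)/I$. This socle is zero only when
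$I=I(\xi)$. Since $\sum_j(-1)^j\chi(\Gr(j,n))=0$ for $n>0$, we obtain
the identity of functions on $V^*$
\begin{equation}\label{ind}
{\bf 1}_U(\xi)=\sum_\kappa(-1)^{|\kappa|}
\chi\{(I,S)\in G_\kappa:\ \xi_i(J_{e_i})=0\ \text{ for all }i\}.
\end{equation}

Integrate (\ref{ind}) against $\chi$ over the hyperplane $\xi(s)=0$,
and subtract the integral over the hyperplane $\xi(s)=1$. On the left,
the first integral vanishes because $\C^*$ acts freely. By (\ref{dp})
and Proposition \ref{polar}, the difference is $(-1)^N\phi(a)$. On the
right, integrate first over $\xi$ with $(I,S)$ fixed. Then $\xi$ runs
through a linear subspace. This subspace contributes $1$ if $s$
vanishes on it and $0$ otherwise. Finally, $s$ vanishes on it exactly
when all $s_i$ belong to $J$. \proofend

\subsection{Proof of Theorem \ref{t1}}

The set $Z_\kappa(s)$ is the zero locus of the section $s$ of the
bundle $\mathcal B=\bigoplus_iA_{e_i}/S_{e_i}$, which is generated by
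$V$. By Lemma \ref{smooth}, formula (\ref{gb}) applies with
$Y=G_\kappa$.

Let $\C^*$ act on $R$ so that a monomial $\mu$ has weight $u(\mu)$.
Twist the $i$-th summand of $\mathcal B$ by the character of weight
$-\gamma_i$. Twist $\mathcal K_k$ by the character of weight $-1$,
which makes $\partial_k$ equivariant. The weights of each $R_k$ are
distinct. So the fixed points on $\bigsqcup_\kappa G_\kappa$ are
isolated, and they correspond to the pairs $\lambda\in\mathcal Y(a)$,
$S\subset C(\lambda)$.

The equivariant version of the integral (\ref{gb}) is a power series
in the equivariant parameter $\eps$, with constant term
$\chi(Z_\kappa(s))$. By the localization formula \cite{AB} it is the
sum, over the fixed points, of
$$\prod_{w}\frac{1+w\eps}{w\eps}\
\prod_{w'}\frac{w'\eps}{1+w'\eps},$$
where $w$ runs over the weights of $TG_\kappa$ and $w'$ over those of
$\mathcal B$. Put $z=1/\eps$. The second product is $L(\lambda,S)$, and
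the first is $\prod[w]$.

By Lemma \ref{smooth}, at a fixed point we have the equality of
virtual representations
$$TG_\kappa=TG+\sum_kS_k^*\otimes(A_k-S_k-\mathcal K_k).$$
The degree zero part of (\ref{es}) shows that $TG$ contributes
$P(\lambda)$. Furthermore,
$A_k-\mathcal K_k=\ker\partial_k-\operatorname{coker}\partial_k$.The kernel has weights $u(\nu)$, where $\nu\in C(\lambda)$ and
$|\nu|=k$. The cokernel has weights $u(\nu)-1$, where
$\nu\in\Gamma(\lambda)$ and $|\nu|=k+2$. So the remaining terms
contribute $Q(\lambda,S)$. Proposition \ref{sieve} now gives
(\ref{main}). \proofend

\section{Proof of the results on maximal variation}

\subsection{Auxiliary lemmas}

The group $\Aut E$ acts on $V$, on $V^*$, and on $H^0(E(-1))$, and
$B_{\xi\circ g}(p,q)=B_\xi(gp,q)$. Hence $\Theta$ is a semi-invariant,
and $\nabla$ is equivariant. The action on $U$ is free, because
$H^0(E(-1))$ generates $E(-1)$.

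\begin{lemma}\label{nec}
If $\phi(a)>0$ and $a_r=\max a_i$, then {\rm(\ref{ineq})} holds.
\end{lemma}

{\bf Proof.} Suppose that (\ref{ineq}) fails. Then
$$\sum_j\dim R_{a_r-a_j}=r(a_r+1)-d>d+a_r-1=\dim R_{e_r}.$$
So every $s\in V$ satisfies a nontrivial relation $\sum g_js_j=0$ with
$g_j\in R_{a_r-a_j}$. It is therefore killed by a nonzero endomorphism
$\beta$ of $E$, and fixed by infinitely many automorphisms
$1+\tau\beta$, $\tau\in\C$. Thus every nonempty fiber of $\nabla$ is
infinite, and $\nabla$ is not dominant. \proofend

Let $a$ and $a^*$ have the same length and sum. Recall that $a^*$
{\it majorizes} $a$ if, for each $k$, the sum of the $k$ largest
entries of $a^*$ is at least the corresponding sum for $a$. The
following semicontinuity is observed in \cite{DDP}.

\begin{lemma}\label{semi}
If $a^*$ majorizes $a$ and $\phi(a^*)>0$, then $\phi(a)>0$.
\end{lemma}

{\bf Proof.} It suffices to treat the case where $a^*$ arises from $a$
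by replacing two entries $i\le j$ with $i-1$ and $j+1$. Scale the class
of an extension
$$0\to\OO(i-1)\to\OO(i)\oplus\OO(j)\to\OO(j+1)\to0$$
to zero. This gives a family of ample bundles with special member of
type $a^*$ and all other members of type $a$. The maps $\rho$ fit into
a morphism, defined on the open part of the relative Grassmannian which
consists of generating subspaces. Invertibility of its fiberwise
differential is an open condition. \proofend

The next lemma is a toric form of the degeneration used in \cite{DDP}
for balanced scrolls. In this form it keeps track of the splitting
type.

\begin{lemma}\label{glue}
Let $a$ and $b$ be sequences of length $r$, not necessarily ordered.
If $\phi(a)>0$ and $\phi(b)>0$, then
$\phi(a_1+b_1-1,a_2+b_2,\dots,a_r+b_r)>0$.
\end{lemma}

{\bf Proof.} Multiplying a column of $M$ by a power of $t$ multiplies
each $s_i$ in (\ref{ram}) by a power of $t$. So for the new type we may
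use Laurent polynomials, with exponents in $[1-b_1,a_1]$ in the first
column and in $[-b_i,a_i]$ in the $i$-th column, $i\ge2$.

Let ${\bf e}_i$ be the coordinate rows, and give $t^k{\bf e}_i$ the
weight $2k-\delta_{i1}$. The $r+1$ rows
$${\bf e}_1,\ t{\bf e}_1,\ {\bf e}_2,\ \dots,\ {\bf e}_r$$
have weights between $-1$ and $1$. All the other monomial rows have
weights of absolute value at least $2$. Take the standard chart of the
Grassmannian centered at the span of these $r+1$ rows. Its coordinates
split into a group $\zeta_+$ of positive weight and a group $\zeta_-$
of negative weight.

The coefficient of $t^k$ in $s_i$ is a weighted homogeneous polynomial
in $\zeta_+,\zeta_-$ of weight $2k+1-\delta_{i1}$. Only the constant
term of $s_1$ has weight zero, and it equals $\pm1$ when $\zeta_+=0$
or $\zeta_-=0$. On $\zeta_-=0$, the coefficients of positive weight
form the map $\rho_a$ in affine charts. On $\zeta_+=0$, those of
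negative weight form $\rho_b$.

Multiply each coordinate of weight $w$ by $\eps^{|w|}$, and divide each
coefficient of weight $w$ by $\eps^{|w|}$. As $\eps\to0$, the monomials
involving both groups of coordinates disappear, and the map tends to
$\rho_a\times\rho_b$. Hence its Jacobian is not identically zero.
\proofend

\subsection{Summands of degree one}\label{ones}

Let $E=\OO(1)^{\oplus p}\oplus E'$, where $p\ge2$ and $E'\ne0$. Choose
general $s_1,\dots,s_p\in R_{d-1}$, and let $\mathfrak a$ be the ideal
they generate. Define bundles $\mathcal S$ and $\NN$ by
$$0\to\mathcal S\to\OO^{\oplus p}\to\OO(d-1)\to0,\qquad
\NN=\mathcal S^\vee(-1).$$
The bundle $\NN$ has rank $p-1$ and degree $d-p=\deg E'$.

For each $j$, the map $R_j^{\oplus p}\to R_{d-1+j}$ has maximal rank.
To see this, specialize the $s_i$ to monomials whose sets of multiples
in degree $d-1+j$ are either disjoint or cover all the monomials. Hence
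$\mathcal S$ and $\NN$ are balanced.

For $j\ge1$, Serre duality gives isomorphisms compatible with
multiplication,
$$(R/\mathfrak a)_{d+j-2}^*=H^1(\mathcal S(j-1))^*=H^0(\NN(-j)).$$
So the tuples $\xi'=(\xi_{p+1},\dots,\xi_r)$ which vanish on
$\mathfrak a$ form the space $\Hom(E',\NN)$. For such $\xi'$ and
arbitrary $\xi_1,\dots,\xi_p$, the form $B_\xi$ is block triangular.
In suitable bases,
\begin{equation}\label{block}
\Theta(\xi)=\det\big(\xi_i(s_j)\big)_{i,j\le p}\cdot\Theta'(\xi'),
\end{equation}
where $\Theta'(\xi')$ is the determinant of
$\xi':H^0(E'(-1))\to H^0(\NN(-1))$.

\begin{lemma}\label{red}
If $\Theta'\ne0$ and $d\log\Theta'$ is dominant, then $\phi(a)>0$.
\end{lemma}

{\bf Proof.} Choose $\xi_1,\dots,\xi_p$ with $\xi_i(s_j)=\delta_{ij}$.
By (\ref{block}), the first $p$ components of $\nabla(\xi)$ are
$s_1,\dots,s_p$, and the others are equal to $d\log\Theta'(\xi')$
modulo $\mathfrak a$. The image of $\nabla$ is invariant under
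$\Aut E$, which can add arbitrary elements of $\mathfrak a$ to these
other components. So the image is dense in the fiber of $V$ over a
general $(s_1,\dots,s_p)$. \proofend

\subsection{Extremal scrolls}

\begin{lemma}\label{odd}
For $p\ge2$ and $m\ge1$, one has $\phi(1^p,m^{p-1})>0$.
\end{lemma}

{\bf Proof.} Here $\NN\cong E'=\OO(m)^{\oplus(p-1)}$. Thus $\xi'$ is a
constant square matrix, and $\Theta'=(\det\xi')^m$. The map
$d\log\Theta'$ is $\xi'\mapsto m(\xi')^{-1}$, so Lemma \ref{red}
applies. \proofend

\begin{lemma}\label{even}
Let $p\ge2$ and $c,m\ge1$, and put $v=2c-1-m$. If $v\ge0$ and
$c\ge2(p-1)v$, then $\phi(1^p,c,m^{p-1})>0$.
\end{lemma}

{\bf Proof.} Put $n=p-1$ and $k=nv$. The assumptions give
$m-c=c-1-v\ge0$ and $m>k$. The bundle $\NN_0=\NN(-m)$ is a sum of $n$
line bundles $\OO(c_i)$, where $\sum c_i=c$ and all $c_i\ge2v$. A point
of $\Hom(E',\NN)$ is a pair
$$\eta\in H^0(\NN_0(m-c)),\qquad
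\alpha=(\alpha_1,\dots,\alpha_n)\in H^0(\NN_0)^{\oplus n}.$$
A point of the dual space is a pair $(\sigma,\tau)$. Here $\sigma$ is a
linear function of $\eta$, and $\tau:H^0(\NN_0)\to\C^n$ acts by
$\alpha\mapsto\operatorname{tr}(\tau\alpha)$. By Lemma \ref{red}, it is
enough to show that the image of $d\log\Theta'$ contains a nonempty set
which is open in the classical topology. Put
$$H_\sigma=\{f\in H^0(\NN_0):\ \sigma(R_{m-c}f)=0\}.$$
The substitutions $\eta\mapsto\eta+\sum g_j\alpha_j$, $g_j\in R_{m-c}$,
preserve $\Theta'$. On the dual space they fix $\sigma$ and change
$\tau$ by an arbitrary map vanishing on $H_\sigma$. So it suffices to
solve, for an open set of pairs $(\sigma,\tau)$, the equations
\begin{equation}\label{crit}
d_\eta\log\Theta'=\sigma,\qquad
d_\alpha\log\Theta'=\tau\ \text{ on }H_\sigma^{\oplus n}.
\end{equation}

{\it Step 1: a base point.} Let $\alpha^0:\OO^{\oplus n}\to\NN_0$ be
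diagonal, with pairwise coprime monic entries $f_i(t)$ of degrees
$c_i$. Choose each $f_i$ with exactly $v$ double roots and all other
roots simple. Let $A^0\subset H^0(\NN_0)$ be the span of the columns.
Fix a section of $\NN_0$ over the affine line which generates
$\operatorname{coker}\alpha^0$.

For any $\alpha$ whose span $A$ is close to $A^0$, this section
identifies $\operatorname{coker}\alpha$ with $\C[t]/(D)$, where $D=D_A$
is the monic polynomial proportional to $\det\alpha$. The resulting map
$\eta\mapsto\bar\eta\in\C[t]/(D)$ is onto, with kernel $R_{m-c}A$.
Computing $\Theta'$ modulo the image of $\alpha$, we get
\begin{equation}\label{norm}
\Theta'(\eta,\alpha)=\omega(\alpha)\prod_{D(\theta)=0}\bar\eta(\theta),
\end{equation}
where $\omega$ is holomorphic and has no zeros.

Define $\sigma^0(\eta)=\sum\res\,\bar\eta\,dt/D$, using $A=A^0$ and
summing over the roots of $D$. Then $H_{\sigma^0}/A^0$ is the
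annihilator of $R_{c-1-v}$ under the residue pairing on $\C[t]/(D)$,
which is $R_{v-1}$. So the $c-v$ linear equations defining
$H_{\sigma^0}$ are independent. For $\sigma$ near $\sigma^0$, the space
$H_\sigma$ therefore has dimension $n+v$ and varies holomorphically.

{\it Step 2: elimination of $\eta$.} Let $\sigma$ be near $\sigma^0$,
and let $A\subset H_\sigma$ be near $A^0$. Then
$\sigma(\eta)=\sum\res\,w\bar\eta\,dt/D$ for a polynomial $w$ of degree
less than $c$, which is close to $1$ and holomorphic in $(\sigma,A)$.
Suppose that $D$ has simple roots, and choose $\eta=\eta(\alpha)$ with
$\bar\eta=D'/w$. By (\ref{norm}), the first equation in (\ref{crit})
holds. Put
$$F(\alpha)=\log\Theta'(\eta(\alpha),\alpha)
=\log\operatorname{discr}D+\text{(a holomorphic function)} .$$
Since $\sigma(\eta(\alpha))=c$ is constant, $dF$ equals the restriction
of $d_\alpha\log\Theta'$ to $H_\sigma^{\oplus n}$.

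For $g\in GL_n$ we have $F(\alpha g)=F(\alpha)+m\log\det g$. Hence
$$\Phi=F(\alpha)-m\log\det(\tau\alpha)$$
is a multivalued function of $A\in\Gr(n,H_\sigma)$. At a critical point
of $\Phi$, take the basis $\alpha$ for which $\tau\alpha$ is $m$ times
the identity. It satisfies the second equation in (\ref{crit}).
Nondegenerate critical points persist under small perturbations. So it
remains to find one for $\sigma=\sigma^0$ and some $\tau$. For $v=0$
the Grassmannian is a point and there is nothing to prove. Assume that
$v>0$.

{\it Step 3: a nondegenerate critical point.} Near $A^0$ we have
$\operatorname{discr}D=\delta_1\cdots\delta_k$ up to a unit, where the
$\delta_j$ are the discriminants of the quadratic factors of $D$ at the
$k$ double roots. A tangent vector to $\Gr(n,H_{\sigma^0})$ at $A^0$ is
a tuple $(X_1,\dots,X_n)\in R_{v-1}^{\oplus n}$. For the factor at a
double root $\theta$ of $f_i$, the differential $d\delta_j$ is
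proportional to the variation of $D(\theta)$. This is a nonzero
multiple of $X_i(\theta)$. Hence $\delta_1,\dots,\delta_k$ are local
coordinates on the Grassmannian.

Use the affine chart $\alpha=\alpha^0+X$, where $X$ maps $\C^n$ to a
fixed complement of $A^0$ in $H_{\sigma^0}$. Choose a general vector
$\pi\in\C^n$, a covector $\pi^*$ with $\pi^*\pi=1$, and a general
linear function $\ell$ on the complement. The covectors
$X\mapsto\ell(X\pi)$ form an irreducible set which spans the cotangent
space. Therefore $\ell(X\pi)=\sum b_j\delta_j+O(|\delta|^2)$ with all
$b_j\ne0$. Define $\tau$ on $H_{\sigma^0}$ by
$$\tau\alpha=1-(1-\eps)\pi\pi^*+\pi\,\ell X,\qquad\text{so that}\qquad
\det(\tau\alpha)=\eps+\ell(X\pi).$$
Substitute $\delta_j=\eps y_j/b_j$. As $\eps\to0$, the function $\Phi$
converges locally uniformly, up to additive constants, to
$$\sum_{j=1}^k\log y_j-m\log(1+y_1+\dots+y_k).$$
The limit has the critical point $y_1=\dots=y_k=1/(m-k)$. Its Hessian
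determinant there is a nonzero multiple of $1-k/m\ne0$. Thus $\Phi$ has
a nondegenerate critical point near $A^0$ for all small $\eps\ne0$.
\proofend

\subsection{Proof of Theorem \ref{t3}}

We first rewrite (\ref{dp}), for an arbitrary type $a$. The torus
$(\C^*)^r\subset\Aut E$ acts freely on $U$. So the part of the set in
(\ref{dp}) on which some $\xi_i(s_i)$ vanishes has $\chi=0$. The rest
is the product of
$$U_s=\{\xi\in U:\ \xi_i(s_i)=1\text{ for all }i\}$$
with $\{w\in(\C^*)^r:\sum w_i=1\}$, and the latter set has
$\chi=(-1)^{r-1}$. Hence $\phi(a)=(-1)^{(r+1)d}\chi(U_s)$.

Now let $a=(1,1,b,c)$, so that the sign is $(-1)^{b+c}$. Project $U_s$
to $\xi'=(\xi_3,\xi_4)$. For $\xi'$ in the image, the corresponding
$d-2$ rows of $B_\xi$ have a two-dimensional kernel
$K\subset R_{d-1}$. The fiber consists of the pairs $\xi_1,\xi_2$ which
are independent on $K$ and satisfy $\xi_1(s_1)=\xi_2(s_2)=1$.

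If $s_1\notin K$, then $\xi_1|_K$ is unconstrained, and the fiber has
$\chi=0$ because the complement of a line in $\C^2$ has $\chi=0$. The
same holds if $s_2\notin K$. If $K$ is spanned by $s_1$ and $s_2$, then
the fiber is given by $\xi_1(s_2)\xi_2(s_1)\ne1$ and has $\chi=1$.

In the last case we are in the situation of Section \ref{ones}, with
$\NN=\OO(b+c)$. Then $\xi_3$ and $\xi_4$ are binary forms of degrees
$c$ and $b$, and $\Theta'$ is their resultant. So $\chi(U_s)$ is the
Euler characteristic of the set of pairs of disjoint effective divisors
in $\PP^b\times\PP^c$, each lying outside a general hyperplane.

For an effective divisor $D$ on $\PP^1$, count the sequences
$(D_1,\dots,D_l)$, $l\ge0$, of nonzero effective divisors with
$\sum D_j\le D$, using the sign $(-1)^l$. The count is $1$ for $D=0$.
It is $0$ otherwise, as one sees by deleting the last term of each
sequence whose sum is $D$. Apply this to the common part of the two
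divisors, and use Bertini's theorem and (\ref{gb}). We get
$$\chi(U_s)=\sum_{l\ge0}(-1)^l\sum_{k_1,\dots,k_l\ge1}\
\int_Y\frac{c(TY)}{(1+H+H_1)(1+H+H_2)}.$$
Here $k=\sum k_j\le b$ and
$Y=\prod\PP^{k_j}\times\PP^{b-k}\times\PP^{c-k}$. The classes $H_1,H_2$
are the hyperplane classes of the last two factors, and $H$ is the sum
of those of the other factors.

Division with remainder gives
$$\int_{\PP^n}\frac{(1+H_1)^{n+1}}{1+H+H_1}
=1-\Big(\frac H{1+H}\Big)^{n+1}.$$
For the other factors we use the identity
$$\sum_{k\ge0}q^k\int_{\PP^k}(1+H)^{k+1}e^{\tau H}
=(1-q)^{-2}e^{\tau q/(1-q)} .$$
The alternating sum over $(k_1,\dots,k_l)$ replaces this series by its
reciprocal. So for any power series $g$, the signed sum of the
integrals of $c(T\prod\PP^{k_j})\,g(H)$ with a given total $k$ is
$\operatorname{coef}_k\,(1-q)^2g(-q/(1-q))$.

Under this substitution $H/(1+H)$ becomes $\zeta=-q/(1-2q)$. Putting
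$j=b-k$, we obtain
\begin{align*}
\chi(U_s)&=\operatorname{coef}_b\ (1-q)^2\sum_{j\ge0}
q^j(1-\zeta^{j+1})(1-\zeta^{c-b+j+1})\\
&=\operatorname{coef}_b\ (1-q)^2\left(\frac1{1-q}
-\frac{\zeta+\zeta^{c-b+1}}{1-q\zeta}
+\frac{\zeta^{c-b+2}}{1-q\zeta^2}\right).
\end{align*}
Since
$$1-q\zeta=\frac{(1-q)^2}{1-2q},\qquad
1-q\zeta^2=\frac{(1-q)(1-3q+q^2)}{(1-2q)^2},$$
the last series equals $1+\zeta^{c-b}q(1-2q)/(1-3q+q^2)$. Multiplying
its coefficient of $q^b$ by $(-1)^{b+c}$ gives the stated formula.
\proofend

\subsection{Proof of Theorem \ref{t2}}

The necessity of (\ref{ineq}) is Lemma \ref{nec}. Assume (\ref{ineq}),
and write
$$2d-2=(r-1)(m+1)+v,\qquad 0\le v\le r-2 .$$
Then all $a_i$ lie in $[1,m]$. Suppose that $a^*\in[1,m]^r$ has sum $d$
and at most one entry different from $1$ and $m$. Such a sequence
majorizes $a$. By Lemma \ref{semi}, for (i)--(iii) it suffices to find
one with $\phi(a^*)>0$.

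Let $r=2p-1$ and $v=0$. Then $a^*=(1^p,m^{p-1})$ has sum $d$, and Lemma
\ref{odd} applies. This proves (i) for odd $r$.

Let $r=2p$, and put $c=d-p-(p-1)m$. Then $2c=m+1+v$, so that $c\ge1$
and $v=2c-1-m$. The inequality $c\ge(r-2)v$ is trivial in case (i). In
case (ii) it follows from $c\ge(d-1)/(r-1)\ge(r-2)^2$. It implies
$c\le m$, and Lemma \ref{even} applies to $a^*=(1^p,c,m^{p-1})$. This
proves (ii), and (i) for even $r$.

Let $r=4$, with $c$ as above. Since $2c=m+1+v\le m+3$, we have $c\le m$
unless $m=1$ and $c=2$. That case would give $d=5$, which is impossible
when all $a_i=1$. Hence $1\le c\le m\le2c-1$, and $\phi(1,1,c,m)>0$ by
Theorem \ref{t3}. This proves (iii).

For (iv), take $j\in[0,r-2]$ congruent to $d-1$ modulo $r-1$, and put
$a'=a-j\cdot(1,2,\dots,2)$. The entries of $a'$ are positive and at
most $a_r-j$. Their sum is $d'=d-j(2r-1)$, and $r-1$ divides $d'-1$.
Since $j(3r-1)\le(r-1)(3r-1)$, the assumption gives
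$$(r-1)(a_r-j+1)\le2d-2-j(3r-1)-j(r-1)=2d'-2 .$$
So $\phi(a')>0$ by (i). Applying Lemma \ref{glue} $j$ times with
$b=(2^r)$, we get $\phi(a)>0$. \proofend

\section{Concluding remarks}

\subsection{Ideals with a prescribed socle}

In Proposition \ref{sieve} one can first sum over $S$ with $I$ fixed.
The result is zero unless $s_1,\dots,s_r$ span the socle of $R/I$. Each
$I\in G$ has $r+1$ minimal generators of degree $d$, so by the
Hilbert--Burch theorem its socle has dimension at least $r$. Therefore,
for general binary forms $s_i$ of degrees $d+a_i-2$,
$$\phi(a)=(-1)^{(r+1)d}\,\chi\{I\in G:\ s_1,\dots,s_r
\text{ is a basis of the socle of }R/I\}.$$

\subsection{The remaining scrolls}

Formula (\ref{main}) decides maximal variation for any given scroll by
a finite computation. However, its terms cancel, and we have no formula
for $\phi(a)$ with nonnegative terms.

Theorem \ref{t2} does not give a criterion in closed form for every
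scroll. It omits finitely many scrolls in each even dimension $r\ge6$.
In odd dimension $r\ge5$, when $r-1$ does not divide $2d-2$, it omits
the types which satisfy (\ref{ineq}) and have either $a_1<2r$ or $a_r$
within $3r$ of the bound. We do not claim that (\ref{ineq}) is
sufficient in these cases.

\end{document}
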